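\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{klem}{Key Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Lp}{\Lambda^{+}}
\newcommand{\qgr}{\text{-}\mathrm{qgr}}
\newcommand{\grmod}{\text{-}\mathrm{grmod}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{A Short Proof of Musson's Theorem on Type A Kleinian
Singularities and Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Musson attached a filtered $\Z^{n-1}$-algebra $R$ to each spherical
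symplectic reflection algebra $U_\bk$ of a cyclic group
$\Gamma\subseteq SL_2\C$ of order $n$. For dominant $\bk$ he proved that
\begin{itemize}
\item[(1)] $R\qgr$ is equivalent to $U_\bk\lmod$,
\item[(2)] $\gr R\qgr$ is equivalent to $\Coh(\Hilb_\Gamma\C^2)$.
\end{itemize}
We give a short proof, based on a closed formula for the components of
$R$. It uses no sheaf cohomology computations, Poincar\'e series,
standard modules or Hamiltonian reduction, and it shows that (2) holds
for every $\bk$.
\end{abstract}

\section{Introduction}

Gordon and Stafford [GS] used a filtered $\Z$-algebra to connect the
rational Cherednik algebra of a symmetric group with the Hilbert scheme
of points in the plane. Musson [M] obtained the analogous result for a
cyclic subgroup $\Gamma$ of $SL_2\C$. The hard step in [M] is to find
the associated graded module of a product of bimodules. This is done by
comparing two Poincar\'e series, one coming from the
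Atiyah--Bott--Lefschetz formula and the other from standard modules in a
graded category $\mathcal O$.

Later work reaches related statements through quantum Hamiltonian
reduction. Boyarchenko [Bo] treats all Kleinian singularities, using a
singly indexed $\Z$-algebra and a sufficiently large shift of the
parameter. Kuwabara [Ku] studies shift functors for cyclic groups, again
with standard modules and characters. Bellamy and Kuwabara [BK], and
Braden, Proudfoot and Webster [BPW], work with sheaves of quantized
algebras. The aim of this paper is to prove Musson's theorem by
multiplying polynomials in one variable.

We first recall the construction in [M]. Let $\gamma$ generate $\Gamma$,
let $n\ge2$ be its order, and put $\zeta=\exp(2\pi\sqrt{-1}/n)$. Let
$Q=\C[\partial,y^{\pm1}]*\Gamma$, with $\partial y-y\partial=1$,
$y\gamma=\zeta\gamma y$ and $\gamma\partial=\zeta\partial\gamma$. The
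idempotents $e_i=\frac1n\sum_{j=0}^{n-1}(\zeta^i\gamma)^j$, indexed
modulo $n$, satisfy $ye_i=e_{i+1}y$. Put $e=e_0$. For $\bk\in\C^{n-1}$
let $H_\bk$ be the subalgebra of $Q$ generated by $y$, $\Gamma$ and
\[
d_\bk=\partial-y^{-1}\sum_{i=1}^{n-1}k_ie_i,
\]
and let $U_\bk=eH_\bk e$. For $1\le p\le n-1$ let $\bw_p\in\C^{n-1}$
have its first $p$ entries equal to $n$ and the others zero. Write
$\br'\ge\br$ if $\br'-\br\in\sum_p\NN\bw_p$. The \emph{basic bimodules}
are the subspaces
\[
B(\br+\bw_p,\br)=eH_{\br+\bw_p}e_py^p
\]
of $eQe$. Put $B(\br,\br)=U_\br$. For $\br'>\br$, let $B(\br',\br)$ be
the product of the basic bimodules along a chain from $\br$ to $\br'$.
(Our proof will show that the chain does not matter.) Musson's algebra is
\[
R=\bigoplus_{\br'\ge\br\ge\bk}B(\br',\br),
\]
with matrix multiplication, filtered by the order of differential
operators. Finally set
\[
a_i=(n-i+k_i)/n\quad(1\le i\le n-1),\qquad a_n=0 .
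\]
The parameter $\bk$ is \emph{dominant} if
\begin{equation}\label{dom}
a_i-a_j\notin\{0,-1,-2,\dots\}\qquad\text{for all }1\le i<j\le n.
\end{equation}
This is the root system condition of [M, Section 5], written in
coordinates. We write $U_\bk\lmod$ for the category of finitely generated
left modules. The categories $\mathrm{qgr}$ are defined in Sections 3
and 4.

\begin{mthm}
\begin{enumerate}
\item[(1)] If $\bk$ is dominant, then $R\qgr\simeq U_\bk\lmod$.
\item[(2)] For every $\bk$, we have
$\gr R\qgr\simeq\Coh(\Hilb_\Gamma\C^2)$.
\end{enumerate}
\end{mthm}

Here is the plan. Sections 2 and 3 describe $\Coh(\Hilb_\Gamma\C^2)$ by
means of a multigraded ring $S$ with a basis of monomials. Section 4
shows that a $\Z^{n-1}$-algebra built from invertible bimodules has the
same graded modules as a polynomial ring. In Section 5 we lift each
monomial of $S$ to a product of linear factors in $eQe$. The lattice path
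argument that proves the multiplication in $S$ surjective applies equally
to these lifts. This identifies every $B(\br',\br)$ at once, and $\gr R$
is read off from leading terms. Apart from textbook facts, we quote only
Serre's theorem on $\Proj$ and the theorem that $\Hilb_\Gamma\C^2$ is the
minimal resolution. No result of [M] is used.

Several ingredients have appeared before. Products of linear factors like
those in Section 5 describe the weight spaces studied by Musson and
Van den Bergh [MV]. For generic parameters, Klyuev [Kl, Section 3.1]
writes down the same bimodules and finds their associated graded modules.
Their multiplication rule is that of abelian Coulomb branches
[BFN1, Section 4], [We], which Gorsky, Kivinen and Oblomkov [GKO] use to
describe $\Z$-algebras. Braverman, Finkelberg and Nakajima
[BFN2, Section 2] prove the commutative Lemma \ref{ring}(2) by choosing
weights as in a special case of Lemma \ref{path}. The coprimality
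argument in Theorem \ref{morita} goes back to Hodges [H, Lemma 2.4] and
is also used in [M]. Lemma \ref{zalg} is a version of [GS, Lemma 5.5] and
of its multigraded form in [M], which is due to Gordon. Our contribution
is to apply the choice of weights before taking symbols, for arbitrary
parameters, and to shorten the categorical arguments.

\section{The Minimal Resolution}

Let
\[
\Lp=\{\lambda\in\Z^n\mid\lambda_1\ge\dots\ge\lambda_n=0\}.
\]
This is the free commutative monoid on the elements
$\omega_p=(1^p,0^{n-p})$, $1\le p\le n-1$. Put $\omega_0=0$ and
$\rho=\sum_p\omega_p=(n-1,\dots,1,0)$. Write $\lambda\ge\mu$ if
$\lambda-\mu\in\Lp$.

\begin{lem}\label{path}
Given $\alpha,\beta\in\Lp$ and $s\in\Z$, there are integers $l,m$ with
$l+m=s$ such that $(\alpha_i-l)(\beta_i-m)\ge0$ for all $i$.
\end{lem}

\begin{proof}
Both $\alpha$ and $\beta$ are weakly decreasing. Hence the points
$(\alpha_i,\beta_i)$ lie on a lattice path in $\Z^2$, infinite in both
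directions, whose steps are $(1,0)$ or $(0,1)$. The sum of the
coordinates increases by one at each step, so it equals $s$ at some point
$(l,m)$ of the path. Any two points of the path are comparable
coordinatewise.
\end{proof}

In $\C[u,v]$ put $x=uv$ and $z=u^n$. Write $c_+=\max(c,0)$. For
$\alpha\in\Lp$ and $m\in\Z$ define
\[
\sigma_m(\alpha)=x^{\sum_i(\alpha_i-m)_+}z^m,\qquad
S_\alpha=\bigoplus_{m\in\Z}\C[x]\,\sigma_m(\alpha)\subseteq\C[x,z^{\pm1}].
\]
For $m\ge0$ we have $\sigma_m(0)=u^{nm}$ and $\sigma_{-m}(0)=v^{nm}$.
Thus $S_0=\C[x,u^n,v^n]=\C[u,v]^\Gamma$.

\begin{lem}\label{ring}
Let $\alpha,\beta\in\Lp$.
\begin{enumerate}
\item[(1)] $S_\alpha$ is the ideal of $S_0$ generated by the
$\sigma_m(\alpha)$ with $0\le m\le\alpha_1$.
\item[(2)] $S_\alpha S_\beta=S_{\alpha+\beta}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(c+c')_+\le c_++c'_+$, with equality if $cc'\ge0$. So
$\sigma_l(\alpha)\sigma_m(\beta)\in\C[x]\sigma_{l+m}(\alpha+\beta)$, and
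by Lemma \ref{path} every $\sigma_s(\alpha+\beta)$ is such a product.
This proves (2). Since $S_\alpha\subseteq S_0$, it also shows that
$S_\alpha$ is an ideal. For the generators, note that
$\sigma_{m+1}(\alpha)=u^n\sigma_m(\alpha)$ if $m\ge\alpha_1$, and
$\sigma_{m-1}(\alpha)=v^n\sigma_m(\alpha)$ if $m\le0$.
\end{proof}

Form the graded rings
\[
S=\bigoplus_{\alpha\in\Lp}S_\alpha,\qquad
S'=\bigoplus_{l\in\NN}S_{l\rho}.
\]
By the lemma both are finitely generated commutative $\C$-algebras, and
$S'$ is the Rees algebra of the ideal $S_\rho$.

\begin{thm}\label{hilb}
$\Proj S'\cong\Hilb_\Gamma\C^2$.
\end{thm}

\begin{proof}
The scheme $\Hilb_\Gamma\C^2$ is the minimal resolution of $\C^2/\Gamma$;
see [IN] and [BKR, Theorem 1.2]. We show that the same is true of the
blow-up $X=\Proj S'$.

The ideal $S_\rho$ is generated by
$f_p=\sigma_{n-p}(\rho)=x^{p(p-1)/2}z^{n-p}$ for $1\le p\le n$. So $X$ is
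covered by the spectra of the rings $A_p=S_0[f_1/f_p,\dots,f_n/f_p]$. Put
$\xi_q=x^qz^{-1}$. Then
\[
\xi_0^{-1}=u^n,\qquad \xi_q=f_{q+1}/f_q\quad(1\le q<n),\qquad \xi_n=v^n .
\]
Hence $A_p\supseteq\C[\xi_p,\xi_{p-1}^{-1}]$. The latter ring contains
$x=\xi_p\xi_{p-1}^{-1}$, so it contains $\xi_q$ for $q\ge p$ and
$\xi_q^{-1}$ for $q<p$. It therefore contains $S_0$ and every $f_q/f_p$,
and equals $A_p$.

Each chart is thus an affine plane. The form
\[
d\xi_p\wedge d(\xi_{p-1}^{-1})=z^{-1}dx\wedge dz
\]
does not depend on $p$, so $X$ is smooth with trivial canonical bundle.
By adjunction $X$ has no $(-1)$-curves, and so the projective birational
map $X\to\C^2/\Gamma$ is the minimal resolution.
\end{proof}

\section{Multigraded Modules}

Let $A$ be a left Noetherian ring graded by $\Lp$ or by $\NN$. We write
$A\grmod$ for the category of finitely generated left modules graded by
the same monoid, with maps of degree zero. Such a module $M$ is
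\emph{bounded} if there is a $\mu$ with $M_\lambda=0$ for all
$\lambda\ge\mu$. The quotient of $A\grmod$ by the Serre subcategory of
bounded modules is $A\qgr$. We compute two such quotients using one formal
observation.

\begin{lem}\label{formal}
Let $F:\mathcal A\to\mathcal B$ be an exact functor of abelian
categories, and $G:\mathcal B\to\mathcal A$ a functor with
$FG\cong\mathrm{id}$. Suppose there is a natural transformation $\eta$
between $GF$ and $\mathrm{id}$, in either direction, such that $F\eta$ is
invertible. Then $F$ induces an equivalence
$\mathcal A/F^{-1}(\mathcal T)\simeq\mathcal B/\mathcal T$ for every
Serre subcategory $\mathcal T$ of $\mathcal B$.
\end{lem}

\begin{proof}
A Serre quotient is obtained by inverting the maps whose kernel and
cokernel lie in the subcategory. As $F$ is exact, a map $f$ in
$\mathcal A$ is of this kind if and only if $Ff$ is. Since
$FG\cong\mathrm{id}$, both $F$ and $G$ pass to the quotients, and there
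$\eta$ becomes invertible.
\end{proof}

\begin{lem}\label{poly}
Let $U$ be a left Noetherian ring. Grade the polynomial ring
$U[\tau]=U[\tau_1,\dots,\tau_{n-1}]$ by $\deg\tau_p=\omega_p$. Then
$U[\tau]\qgr\simeq U\lmod$.
\end{lem}

\begin{proof}
The ring $U[\tau]$ is left Noetherian by Hilbert's basis theorem. A
graded $U[\tau]$-module $N$ is the same as a direct system of $U$-modules
$N_\lambda$ indexed by $\Lp$. The functor $FN=\varinjlim N_\lambda$ is
exact and preserves finite generation. If $N$ is finitely generated, then
$FN=0$ exactly when the generators all map to zero in some $N_\mu$, that
is, when $N$ is bounded. Apply Lemma \ref{formal} with $\mathcal T=0$,
with $GL=L[\tau]$ the constant system, and with $\eta:N\to GFN$ the
canonical map.
\end{proof}

\begin{thm}\label{serre}
$S\qgr\simeq\Coh(\Hilb_\Gamma\C^2)$.
\end{thm}

\begin{proof}
For $M$ in $S\grmod$ put $FM=\bigoplus_{l}M_{l\rho}$. Each $M_\lambda$ is
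a finitely generated $S_0$-module. If $l$ is so large that $M$ is
generated in degrees $\le l\rho$, then Lemma \ref{ring}(2) gives
\[
M_\lambda=S_{\lambda-l\rho}M_{l\rho}\qquad\text{for all }\lambda\ge l\rho.
\]
So $FM$ is finitely generated over $S'$, and it is bounded if and only if
$M$ is. For $N$ in $S'\grmod$ put $GN=S\otimes_{S'}N$, with $N_l$ placed
in degree $l\rho$. The part of $S$ with degrees in $\Z\rho$ is $S'$.
Hence $FG\cong\mathrm{id}$, and $F$ takes the multiplication map
$\eta:GFM\to M$ to an isomorphism. Lemma \ref{formal} now gives
$S\qgr\simeq S'\qgr$.

Serre's theorem states that if a commutative $\NN$-graded ring $A$ is
generated by finitely many elements of degree one over a finitely
generated $\C$-algebra $A_0$, then $A\qgr\simeq\Coh(\Proj A)$. (See
[Hart, Exercise II.5.9], or [St] for a full proof. Those sources allow
$\Z$-graded modules, which gives the same quotient because $M/M_{\ge0}$
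is bounded.) Apply this to $S'$ and use Theorem \ref{hilb}.
\end{proof}

\section{$\Z^{n-1}$-algebras}

Let $E$ be a $\C$-algebra with subspaces $P(\lambda,\mu)$, for all
$\lambda,\mu\in\Lp$, such that
\begin{equation}\label{context}
1\in P(\lambda,\lambda),\qquad
P(\lambda,\mu)P(\mu,\nu)\subseteq P(\lambda,\nu).
\end{equation}
Then $P=\bigoplus_{\lambda\ge\mu}P(\lambda,\mu)$, with matrix
multiplication, is a triangular $\Z^{n-1}$-algebra. A graded module over
such an algebra is a space $M=\bigoplus_{\lambda\in\Lp}M_\lambda$ with
associative actions $P(\lambda,\mu)\times M_\mu\to M_\lambda$ for
$\lambda\ge\mu$, in which $1\in P(\lambda,\lambda)$ acts as the identity
on $M_\lambda$. Bounded modules, $P\grmod$ and $P\qgr$ are defined as in
Section 3. In both of our applications the finitely generated graded
modules will be seen to be Noetherian, so these categories are abelian.

\begin{lem}\label{zalg}
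Suppose that $U=P(0,0)$ is left Noetherian, and that
$1\in P(\lambda,\mu)P(\mu,\lambda)$ for all $\lambda,\mu\in\Lp$. Then
$P\grmod\simeq U[\tau]\grmod$ and $P\qgr\simeq U\lmod$.
\end{lem}

\begin{proof}
Write $1=\sum_ib_ic_i$ with $b_i\in P(\lambda,\mu)$ and
$c_i\in P(\mu,\lambda)$. The multiplication map
\[
P(\lambda,\mu)\otimes_{P(\mu,\mu)}P(\mu,\nu)\longrightarrow P(\lambda,\nu)
\]
is bijective, with inverse $f\mapsto\sum_ib_i\otimes c_if$. In particular
$P(\lambda,0)\otimes_U-$ is an equivalence from $U$-modules to
$P(\lambda,\lambda)$-modules.

So any family of $P(\lambda,\lambda)$-modules can be written as
$M_\lambda=P(\lambda,0)\otimes_UN_\lambda$. For $\lambda\ge\mu$, any
$P(\lambda,\lambda)$-linear map
\[
P(\lambda,0)\otimes_UN_\mu\;\cong\;
P(\lambda,\mu)\otimes_{P(\mu,\mu)}M_\mu\longrightarrow M_\lambda
\]
equals $1\otimes\tau_{\lambda\mu}$ for a unique $U$-linear map
$\tau_{\lambda\mu}:N_\mu\to N_\lambda$. The axioms for a graded
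$P$-module become $\tau_{\lambda\lambda}=1$ and
$\tau_{\lambda\mu}\tau_{\mu\nu}=\tau_{\lambda\nu}$. Homomorphisms become
families of $U$-linear maps commuting with the $\tau_{\lambda\mu}$. Thus
graded $P$-modules are equivalent to direct systems of $U$-modules, that
is, to graded $U[\tau]$-modules.

This equivalence preserves finite generation, since a graded module is
finitely generated exactly when it is not a directed union of proper
graded submodules. It preserves boundedness, since $M_\lambda=0$ if and
only if $N_\lambda=0$. Now use Lemma \ref{poly}.
\end{proof}

\section{Bimodules for Spherical Subalgebras}

The element $\theta=y\partial$ commutes with $\Gamma$, and
$y\theta y^{-1}=\theta-1$. Put $h=e(\theta+n)/n$ and $t=ey^n$. Then
\[
E=eQe=\bigoplus_{m\in\Z}\C[h]\,t^m,\qquad th=(h-1)t .
\]
The order of an element of $E$ is its degree in $h$. Hence
$\gr E=\C[x,z^{\pm1}]$, where $x$ and $z$ are the symbols of $nh$ and $t$.

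Fix any $\bk\in\C^{n-1}$. For $\lambda\in\Z^n$ and $m\in\Z$, write
$\lambda+m$ for $(\lambda_1+m,\dots,\lambda_n+m)$. For
$\lambda,\mu\in\Z^n$ define
\[
[\lambda,\mu]=\prod_{i=1}^n\ \prod_{\mu_i<j\le\lambda_i}(h-a_i-j),
\]
where $j$ runs over integers and an empty product is $1$. Then set
\[
g_m(\lambda,\mu)=[\lambda,\mu+m]\,t^m,\qquad
P(\lambda,\mu)=\bigoplus_{m\in\Z}\C[h]\,g_m(\lambda,\mu).
\]

\begin{klem}
Let $\lambda,\mu,\nu\in\Lp$.
\begin{enumerate}
\item[(1)] The subspaces $P(\lambda,\mu)$ satisfy \eqref{context}.
\item[(2)] If $\lambda\ge\mu\ge\nu$, then
$P(\lambda,\mu)P(\mu,\nu)=P(\lambda,\nu)$.
\item[(3)] If $\lambda\ge\mu$, then $\gr P(\lambda,\mu)=S_{\lambda-\mu}$
inside $\gr E$.
\end{enumerate}
\end{klem}

\begin{proof}
We have $g_0(\lambda,\lambda)=1$. Since
$t[\lambda,\mu]=[\lambda+1,\mu+1]t$, the product
$P(\lambda,\mu)P(\mu,\nu)$ is spanned over $\C[h]$ by the elements
\begin{equation}\label{prod}
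g_l(\lambda,\mu)\,g_m(\mu,\nu)
=[\lambda,\mu+l]\,[\mu+l,\nu+l+m]\,t^{l+m}.
\end{equation}
For any integers $b,c,d$, the interval $(b,d]$ is contained in
$(b,c]\cup(c,d]$. It is their disjoint union if $(d-c)(c-b)\ge0$; when
$d\le c\le b$ all three intervals are empty. Apply this with
$b=\nu_i+l+m$, $c=\mu_i+l$ and $d=\lambda_i$. We find that \eqref{prod}
lies in $\C[h]g_{l+m}(\lambda,\nu)$, which proves (1). We also find that
it equals $g_{l+m}(\lambda,\nu)$ provided
\[
(\lambda_i-\mu_i-l)(\mu_i-\nu_i-m)\ge0\qquad\text{for all }i.
\]
If $\lambda\ge\mu\ge\nu$, Lemma \ref{path} gives such $l,m$ with any
prescribed sum. This proves (2).

The polynomial $[\lambda,\mu+m]$ has degree $\sum_i(\lambda_i-\mu_i-m)_+$.
So the symbol of $g_m(\lambda,\mu)$ is a nonzero scalar multiple of
$\sigma_m(\lambda-\mu)$. Symbols involving different powers of $z$ cannot
cancel, and (3) follows.
\end{proof}

Next we compare these spaces with the basic bimodules. For
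$\lambda\in\Lp$ we regard $\bk+n\lambda$ as an element of $\C^{n-1}$ by
dropping the coordinate $\lambda_n=0$. In this way $n\omega_p=\bw_p$.

\begin{lem}\label{basic}
If $\lambda\in\Lp$, $\br=\bk+n\lambda$ and $0\le p\le n-1$, then
\[
eH_\br e_py^p=P(\lambda,\lambda-\omega_p).
\]
In particular $U_\br=P(\lambda,\lambda)$.
\end{lem}

\begin{proof}
Put $r_0=0$ and read the indices of $\br$ modulo $n$. Write
$d=d_\br=y^{-1}(\theta-\sum_ir_ie_i)$. The commutative algebra
$D=\C[\theta]\otimes\C\Gamma$ lies in $H_\br$ and contains $yd$ and $dy$.
Moreover $yD=Dy$ and $dD=Dd$. Therefore
$H_\br=\sum_{l\ge0}(Dy^l+Dd^l)$. Since $eD=\C[h]$, $ey^l=y^le_{-l}$ and
$ed^l=d^le_l$, we get
\begin{equation}\label{span}
eH_\br e_py^p=\sum_{m\ge1}\C[h]\,t^m+\sum_{q\ge0}\C[h]\,ed^{nq+p}y^p .
\end{equation}
For $m\ge1$ we have $t^m=g_m(\lambda,\lambda-\omega_p)$. For the other
terms, iterating $e_jd=(\theta+1-r_{j+1})y^{-1}e_{j+1}$ gives
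\[
ed^{nq+p}y^p=\prod_{j=1}^{nq+p}e(\theta+j-r_j)\cdot t^{-q}.
\]
Write $j=i+ns$ with $1\le i\le n$. The corresponding factor is
$n(h-a_i-\lambda_i+s)$, and $s$ runs through $0\le s<q+(\omega_p)_i$.
Hence
\[
ed^{nq+p}y^p=n^{nq+p}\,[\lambda,\lambda-\omega_p-q]\,t^{-q}
=n^{nq+p}\,g_{-q}(\lambda,\lambda-\omega_p).
\]
So the right side of \eqref{span} is $P(\lambda,\lambda-\omega_p)$.
\end{proof}

Dominance is used only in the next result.

\begin{thm}\label{morita}
If $\bk$ is dominant, then $1\in P(\lambda,\mu)P(\mu,\lambda)$ for all
$\lambda,\mu\in\Lp$.
\end{thm}

\begin{proof}
If the assertion holds for $(\lambda,\mu)$ and for $(\mu,\nu)$, then
\[
1\in P(\lambda,\mu)P(\mu,\nu)P(\nu,\mu)P(\mu,\lambda)
\subseteq P(\lambda,\nu)P(\nu,\lambda).
\]
So it is enough to treat the pairs $(\lambda,\mu)$ and $(\mu,\lambda)$
with $\lambda=\mu+\omega_p$. Put $c_i=a_i+\mu_i$ and
\[
\varphi(h)=\prod_{i\le p}(h-c_i-1),\qquad \psi(h)=\prod_{j>p}(h-c_j).
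\]
Then $P(\lambda,\mu)$ contains $g_0(\lambda,\mu)=\varphi(h)$ and
$g_1(\lambda,\mu)=t$, while $P(\mu,\lambda)$ contains
$g_0(\mu,\lambda)=1$ and $g_{-1}(\mu,\lambda)=\psi(h)t^{-1}$. Hence
\[
\varphi(h),\ \psi(h)\in P(\mu,\lambda)P(\lambda,\mu),\qquad
\varphi(h),\ \psi(h-1)\in P(\lambda,\mu)P(\mu,\lambda).
\]
A common root of either pair would give $c_i-c_j\in\{0,-1\}$ for some
$i\le p<j$. As $\mu_i\ge\mu_j$, this contradicts \eqref{dom}. Both
products are $\C[h]$-modules, so both contain $1$.
\end{proof}

\section{Proof of the Main Theorem}

By Lemma \ref{basic} and part (2) of the Key Lemma, the product of basic
bimodules along any chain from $\bk+n\mu$ to $\bk+n\lambda$ is
\[
B(\bk+n\lambda,\bk+n\mu)=P(\lambda,\mu)
\qquad(\lambda\ge\mu\text{ in }\Lp).
\]
Thus $R$ is well defined, and
$R=\bigoplus_{\lambda\ge\mu}P(\lambda,\mu)$.

\medskip\noindent
(1) The ring $U_\bk=P(0,0)$ is Noetherian, because $\gr U_\bk=S_0$ by
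part (3) of the Key Lemma. If $\bk$ is dominant, Theorem \ref{morita} and
Lemma \ref{zalg} give $R\qgr\simeq U_\bk\lmod$.

\medskip\noindent
(2) Part (3) of the Key Lemma gives
$\gr R=\bigoplus_{\lambda\ge\mu}S_{\lambda-\mu}$, with the multiplication
induced from $\gr E=\C[x,z^{\pm1}]$. A graded module over this algebra is
the same thing as a $\Lp$-graded $S$-module. So $\gr R\qgr=S\qgr$, which
is equivalent to $\Coh(\Hilb_\Gamma\C^2)$ by Theorem \ref{serre}.
\hfill$\square$

\section{Concluding Remarks}

We explain how the spaces $P(\lambda,\mu)$ relate to those of Klyuev
[Kl]. Let $E$ act on formal powers of $t$ by $h\cdot t^s=st^s$, and
suppose that the $a_i$ are distinct modulo $\Z$. The element $t^mf(h)$
maps $t^{a_i+\mu_i+1}\C[t]$ into $t^{a_i+\lambda_i+1}\C[t]$ exactly when
$f(a_i+j)=0$ for $\mu_i<j\le\lambda_i-m$. Since
$g_m(\lambda,\mu)=t^m[\lambda-m,\mu]$, the space $P(\lambda,\mu)$
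consists of the operators that have this mapping property for every $i$.
That property is the definition used in [Kl]. Taking the product formula
as the definition removes the need for any genericity assumption.

The converse of Theorem \ref{morita} also holds. Suppose that
$a_j-a_i=c\in\NN$ for some $i<j$. Take $\mu=c\,\omega_i$ and
$\lambda=\mu+\omega_i$. By \eqref{prod}, the component of
$P(\lambda,\mu)P(\mu,\lambda)$ in $\C[h]$ is the ideal generated by the
polynomials $[\lambda,\mu+l][\mu+l,\lambda]$, $l\in\Z$. The first factor
is divisible by $h-a_i-c-1=h-a_j-1$ when $l\le0$, and the second is
divisible by $h-a_j-1$ when $l\ge1$. So this ideal is proper. Dominance
is therefore exactly the condition under which Lemma \ref{zalg} applies
to these bimodules.

\end{document}
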